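\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BS}{\mathrm{BS}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title[Zero divisors in $\ell^p$ for solvable groups]{Zero divisors in $\ell^p$ for solvable groups: weighted words and sharp decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linnell and Puls asked for which torsion-free groups $G$ and which exponents $p$ a non-zero element of $\C G$ can annihilate a non-zero function in $\ell^p(G)$. We answer this for every finitely generated elementary amenable group which is not virtually nilpotent: it happens exactly when $p>2$. More precisely, whenever $a$ and $b$ generate a free subsemigroup, the element $2-a+b-2ba$ annihilates a function whose $n$-th largest value is $O(n^{-1/2})$. This function is a generating function for weighted words, and the equation follows from recurrences on the last letter. For torsion-free polycyclic groups and solvable Baumslag--Solitar groups, we show that the decay cannot be improved to $o(n^{-1/2})$. Other weights give, for each real $r\geq 2$, an element with four terms which has a kernel in $\ell^p$ if and only if $p>r$.
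\end{abstract}

\maketitle

\section{Introduction}
A complex function $\beta$ on a group $G$ can be written as a formal sum $\sum_g \beta(g)g$. The finite sums form the group algebra $\C G$, which acts on all functions by
$$(\alpha\beta)(h)=\sum_{g\in G}\alpha(g)\beta(g^{-1}h).$$
For $1\leq p\leq\infty$, a non-zero $\alpha\in\C G$ is a \emph{$p$-zero divisor} if $\alpha\beta=0$ for some non-zero $\beta\in\ell^p(G)$. For example, if $g$ has order $3$, then $(1-g)(1+g+g^2)=0$, so $1-g$ is a $p$-zero divisor for all $p$. If $g$ has infinite order, it is one only for $p=\infty$.

Thus $G$ has $p$-zero divisors exactly when some non-zero function in $\ell^p(G)$ has linearly dependent left translates. For abelian groups this property was studied by Edgar and Rosenblatt~\cite{EdgarRosenblatt}. The general question is Problem~1.1 of~\cite{LinnellPuls}.

\begin{problem}[Linnell--Puls]
\label{problem}
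Given a torsion-free group $G$ and $1\leq p\leq\infty$, decide whether $G$ has $p$-zero divisors.
\end{problem}

The case $p=2$ is an analytic form of Kaplansky's zero divisor problem. It was settled by Linnell~\cite{Linnell} for the elementary amenable groups, a class which contains all virtually solvable groups.

\begin{theorem}[Linnell]
\label{th:linnell}
A torsion-free elementary amenable group has no $2$-zero divisor.
\end{theorem}

For $p>2$, the answer is known for free abelian groups~\cite{Puls} and for free groups~\cite{LinnellPuls}.

\begin{theorem}[Puls]
Let $d\geq2$. The group $\Z^d$ has $p$-zero divisors if and only if $p>2d/(d-1)$.
\end{theorem}

\begin{theorem}[Linnell--Puls]
A non-abelian free group has $p$-zero divisors for every $p>2$.
\end{theorem}

A $p$-zero divisor of a subgroup is a $p$-zero divisor of the whole group, so these theorems apply to many other groups. To our knowledge, abelian subgroups have so far been the only source of examples with $p<\infty$ in torsion-free amenable groups. They give only $p>4$ for $\Z^2\rtimes\Z$ with a hyperbolic action. They give no finite $p$ at all for the Baumslag--Solitar groups
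$$\BS(1,m)=\langle u,t\mid tut^{-1}=u^m\rangle,\qquad m\geq2,$$
whose abelian subgroups have rank at most one. Linnell, Puls and Roman~\cite{LPR} studied dependent translates on the real affine group, and observed that in $\ell^2$ there are none on its discrete subgroups.

In this paper, we replace free subgroups by free subsemigroups, which are abundant in solvable groups. Call $(a,b)$ a \emph{free pair} in $G$ if distinct non-empty words in the letters $a$ and $b$, without inverses, represent distinct elements. If a function $\beta$ tends to $0$ at infinity, let
$$\beta^*(1)\geq\beta^*(2)\geq\cdots$$
be the values of $|\beta|$ in decreasing order, with multiplicities. Our main result is the following.

\begin{theorem}
\label{th:main}
Let $(a,b)$ be a free pair in a group $G$. There is a function $\beta$ on $G$ with $\beta(1)=1$ such that
$$(2-a+b-2ba)\,\beta=0\qquad\text{and}\qquad\beta^*(n)\leq\sqrt{8/n}\quad\text{for all }n\geq1.$$
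The element $2-a+b-2ba$ is a $p$-zero divisor if and only if $p>2$.
\end{theorem}

The function is explicit. Its first terms are
$$\beta=\cdots+\tfrac34a^{-1}b^{-1}+\tfrac14a^{-2}+\tfrac12a^{-1}+1+\tfrac12a+\tfrac14a^2+\tfrac34ba+\cdots.$$

Free pairs are provided by a theorem of Chou~\cite{Chou}, which extends that of Rosenblatt~\cite{Rosenblatt} for solvable groups.

\begin{theorem}[Chou]
\label{th:chou}
A finitely generated elementary amenable group either is virtually nilpotent or contains a free pair.
\end{theorem}

We obtain a complete answer to Problem~\ref{problem} in the second case, and this answer separates the two cases.

\begin{theorem}
\label{th:answer}
Let $G$ be a finitely generated torsion-free elementary amenable group.
\begin{enumerate}
\item If $G$ is not virtually nilpotent, then it has $p$-zero divisors if and only if $p>2$.
\item If $G$ is virtually nilpotent, then there is some $p>2$ for which it has no $p$-zero divisor.
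\end{enumerate}
\end{theorem}

By the Tits alternative~\cite{Tits} and Theorem~\ref{th:chou}, a finitely generated linear group which is not virtually nilpotent also contains a free pair. So it has $p$-zero divisors for every $p>2$.

The function in Theorem~\ref{th:main} misses $\ell^2$ only by a logarithm. For the groups mentioned above, its rate of decay is the best possible among all solutions of all equations.

\begin{theorem}
\label{th:sharp}
Let $G$ be a torsion-free virtually polycyclic group which is not virtually nilpotent, or let $G=\BS(1,m)$ with $m\geq2$. The equation $\alpha\beta=0$ has a solution with $0\neq\alpha\in\C G$, $\beta\neq0$ and $\beta^*(n)=O(n^{-1/2})$. It has no such solution with $\beta^*(n)=o(n^{-1/2})$.
\end{theorem}

For these groups, Linnell's theorem therefore extends to every Lorentz space $\ell^{2,q}$ with $q<\infty$, and fails in $\ell^{2,\infty}$.

Finally, by changing the weights in the construction, we can place the threshold of an individual element at any real number from $2$ onwards.

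\begin{theorem}
\label{th:all}
Let $(a,b)$ be a free pair in a group $G$, let $2\leq r<\infty$, and put $\kappa=2^{-1/r}$. Then
$$\alpha_r=2\kappa^2-\kappa a+\kappa b-ba$$
is a $p$-zero divisor if and only if $p>r$. If $r>2$, multiplication by $\alpha_r$ is nevertheless invertible on $\ell^2(G)$.
\end{theorem}

Several of our tools are classical. The recurrences below are a non-commutative form of those defining the Rudin--Shapiro polynomials~\cite{Rudin,Shapiro}, and the operator $U$ is a coined quantum walk in the sense of~\cite{ABNVW}. The use of a free subsemigroup to separate $\ell^2$ from other norms goes back to Jenkins~\cite{Jenkins}, who showed that $\ell^1(G)$ is not symmetric when $G$ contains one. Our lower bound is a quantitative form of Elek's dimension count on F{\o}lner sets~\cite{Elek}.

\section{Idea of the proof}
\label{sec:idea}
Rather than work with one equation, we work with a system of two, whose unknowns are indexed by the letters $a$ and $b$.

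Let $(a,b)$ be a free pair. Fix $0<c<1$, put $s=\sqrt{1-c^2}$, and consider the matrix
$$M=(m_{xy})=\bordermatrix{ & a & b \cr a & c & s \cr b & s & -c}.$$
It is symmetric, and $M^2=I$. For a pair $f=(f^a,f^b)$ of functions on $G$, define $Uf$ by
\begin{equation}
\label{eq:U}
(Uf)^y=\sum_{x\in\{a,b\}}m_{xy}\,xf^x,\qquad y\in\{a,b\}.
\end{equation}
The operator $U$ translates each component and then applies $M$ at each point. Hence it is unitary on $\ell^2(G)^2$.

Starting from a single point, the powers of $U$ preserve the $\ell^2$ norm. By freeness, they spread it over exponentially many points, in both positive and negative time. The sum of the whole orbit is then a fixed vector of $U$ which lies in $\ell^p$ for all $p>2$. The precise statement is our key proposition, proved in Section~\ref{sec:key}.

\begin{proposition}
\label{keyprop}
\leavevmode
\begin{enumerate}
\item Let $\mu=\min(c,s)$. There is an $f$ with $Uf=f$ and $f^a(1)=1$ such that, for all $\varepsilon>0$,
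$$\#\{g\in G:|f^a(g)|\geq\varepsilon\}\leq2(\mu\varepsilon)^{-2}.$$
\item The equation $Uf=f$ has no non-zero solution in $\ell^2(G)^2$.
\item Let $c=s=1/\sqrt2$, $2<r<\infty$ and $\lambda=2^{1/2-1/r}$. There is an $f$ with $Uf=\lambda f$ and $f^a(1)=1$ such that $f^a\in\ell^p(G)$ for all $p>r$.
\item With the parameters of \textup{(3)}, the equation $Uf=\lambda f$ has no non-zero solution in $\ell^r(G)^2$.
\end{enumerate}
\end{proposition}

To return to a single equation, put
$$\alpha_{c,\lambda}=\lambda^2-c\lambda a+c\lambda b-ba.$$
Lemma~\ref{lem:elim} below shows that $f\mapsto f^a$ is a bijection from the solutions of $Uf=\lambda f$ to the solutions of $\alpha_{c,\lambda}\beta=0$. It also shows that $f\in\ell^p(G)^2$ if and only if $f^a\in\ell^p(G)$.

Theorem~\ref{th:main} now follows by taking $c=1/2$ and $\lambda=1$, for which $2\alpha_{c,\lambda}=2-a+b-2ba$ and $\mu=1/2$. Indeed, part (1) gives $n\leq8/\beta^*(n)^2$ for $\beta=f^a$, so $\beta\in\ell^p(G)$ for all $p>2$. Part (2) excludes every $p\leq2$, since then $\ell^p(G)\subset\ell^2(G)$.

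For Theorem~\ref{th:all}, take $c=1/\sqrt2$ and $\lambda=\sqrt2\,\kappa$, so that $\alpha_{c,\lambda}=\alpha_r$. The first assertion follows from parts (1) and (2) if $r=2$, and from parts (3) and (4) if $r>2$. In the latter case $\lambda>1$, so $\lambda-U$ is invertible on $\ell^2(G)^2$. By Lemma~\ref{lem:elim}, multiplication by $\alpha_r$ is then bijective on $\ell^2(G)$.

Theorems~\ref{th:answer} and~\ref{th:sharp} also need a lower bound for arbitrary solutions, which is given in Section~\ref{sec:lower}.

\section{Recurrences and difference equations}
\label{sec:rec}
Let $w=x_1\cdots x_n$ be a word in the letters $a$ and $b$, with $n\geq0$, and set $x_0=a$. We call $x_n$ the last letter of $w$; in particular, the last letter of the empty word is $a$. The \emph{weight} of $w$ is
$$\omega(w)=m_{x_0x_1}m_{x_1x_2}\cdots m_{x_{n-1}x_n}.$$
When $c=s$, this is $2^{-n/2}$ times the Rudin--Shapiro sign, which records the parity of the number of factors $bb$. We attach to $w$ the two group elements
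$$w^+=x_{n-1}\cdots x_1x_0,\qquad w^-=x_n^{-1}\cdots x_1^{-1}.$$
The empty word has weight $1$ and $w^+=w^-=1$.

Let $W_n^x$ be the set of words of length $n$ with last letter $x$. For $n\geq0$, define the generating functions
$$F_n^x=\sum_{w\in W_n^x}\omega(w)\,w^+,\qquad F_{-n}^x=\sum_{w\in W_n^x}\omega(w)\,w^-.$$
The two definitions agree for $n=0$. We write $F_n=(F_n^a,F_n^b)$ for $n\in\Z$.

\begin{lemma}
\label{lem:rec}
For all $n\in\Z$, we have $F_{n+1}=UF_n$.
\end{lemma}

\begin{proof}
Let $n\geq0$. Each word in $W_{n+1}^y$ can be written uniquely as $wy$, with $w\in W_n^x$ for some letter $x$. We have
$$\omega(wy)=m_{xy}\,\omega(w),\qquad(wy)^+=x\,w^+,\qquad(wy)^-=y^{-1}w^-.$$
Summing over $w$ and $x$ gives
\begin{align}
F_{n+1}^y&=\sum_xm_{xy}\,xF_n^x,\label{eq:rec1}\\
yF_{-n-1}^y&=\sum_xm_{xy}\,F_{-n}^x.\label{eq:rec2}
\end{align}
Equation~\eqref{eq:rec1} says that $F_{n+1}=UF_n$. Now multiply~\eqref{eq:rec2} by $m_{yz}$ and sum over $y$. Since $M^2=I$, we obtain $(UF_{-n-1})^z=F_{-n}^z$ for both letters $z$.
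\end{proof}

Freeness ensures that the terms of these generating functions never meet.

\begin{lemma}
\label{lem:distinct}
No non-empty word in $a$ and $b$ represents $1$. Moreover, for a fixed letter $x$, the elements $1$, $w^+$ and $w^-$, where $w$ runs over the non-empty words with last letter $x$, are pairwise distinct.
\end{lemma}

\begin{proof}
If a non-empty word $v$ represented $1$, then $v$ and $vv$ would represent the same element, contrary to freeness.

By freeness, $w^+$ determines $n$ and $x_1,\dots,x_{n-1}$, so it determines $w$ once the last letter is fixed. Similarly, $w^-=(x_1\cdots x_n)^{-1}$ determines $w$. Finally, any equality $w^+=1$, $w^-=1$ or $w^+=v^-$, with $v$ and $w$ non-empty, would give a non-empty word representing $1$.
\end{proof}

We next eliminate the second unknown from the system.

\begin{lemma}
\label{lem:elim}
Let $\lambda>0$, and let $f^a$, $f^b$ and $\gamma$ be functions on $G$. Then $(\lambda-U)f=(0,\gamma)$ if and only if
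$$f^b=s^{-1}b^{-1}(\lambda-ca)f^a\qquad\text{and}\qquad\alpha_{c,\lambda}f^a=s\,b\gamma.$$
\end{lemma}

\begin{proof}
By~\eqref{eq:U}, the system is
\begin{align}
(\lambda-ca)f^a-s\,bf^b&=0,\label{eq:sys1}\\
-s\,af^a+(\lambda+cb)f^b&=\gamma.\label{eq:sys2}
\end{align}
Equation~\eqref{eq:sys1} is the stated formula for $f^b$. Multiplying~\eqref{eq:sys2} on the left by the invertible element $sb$ gives the equivalent equation
$$-s^2\,baf^a+(\lambda+cb)\,s\,bf^b=s\,b\gamma.$$
Under~\eqref{eq:sys1}, its left-hand side is
$$\big(-s^2ba+(\lambda+cb)(\lambda-ca)\big)f^a,$$
and this equals $\alpha_{c,\lambda}f^a$ because $c^2+s^2=1$.
\end{proof}

\section{Proof of Proposition~\ref{keyprop}}
\label{sec:key}

\subsection{The eigenvectors}
For $\lambda>0$, define
\begin{equation}
\label{eq:f}
f=\sum_{n\in\Z}\lambda^{-n}F_n.
\end{equation}
By Lemma~\ref{lem:distinct}, each element of $G$ occurs at most once in each component of this sum. So $f$ is well defined, and the non-zero values of $f^a$ are
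\begin{equation}
\label{eq:values}
f^a(1)=1,\qquad f^a(w^\pm)=\lambda^{\mp n}\omega(w)\quad(w\in W_n^a,\ n\geq1).
\end{equation}
Each value of $Uf$ involves only two values of $f$, so we may apply $U$ term by term. Lemma~\ref{lem:rec} gives
$$Uf=\sum_{n\in\Z}\lambda^{-n}F_{n+1}=\lambda f.$$

\subsection{Part (1)}
Take $\lambda=1$ in~\eqref{eq:f}. All weights have modulus at most $1$, so we may assume that $\varepsilon\leq1$. Let $T$ be the set of words $w$ with $|\omega(w)|\geq\varepsilon$. Appending a letter multiplies $|\omega|$ by $c$ or by $s$. Hence $T$ is finite, contains the empty word, and is closed under taking prefixes.

Let $L$ be the set of words $wy\notin T$ with $w\in T$ and $y\in\{a,b\}$. For every word $w$,
$$\omega(wa)^2+\omega(wb)^2=\omega(w)^2.$$
Adding the words of $T$ one at a time, in order of length, we deduce that
$$|L|=|T|+1\qquad\text{and}\qquad\sum_{v\in L}\omega(v)^2=1.$$
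Each $v\in L$ satisfies $|\omega(v)|\geq\mu\varepsilon$, so $|T|\leq(\mu\varepsilon)^{-2}$. By~\eqref{eq:values}, there are at most $2|T|$ elements $g$ with $|f^a(g)|\geq\varepsilon$. This proves (1).

\subsection{Part (2)}
Let $e\in\ell^2(G)^2$ have the value $1$ at a point $g$ in one component, and be zero elsewhere. For $n\geq1$, both components of $U^ne$ are supported on elements $vg$, where $v$ is a word of length $n$. By Lemma~\ref{lem:distinct}, $vg\neq g$, so $\langle U^ne,e\rangle=0$. Since $U$ is unitary, the vectors $U^ne$, $n\geq0$, are orthonormal.

If $f\in\ell^2(G)^2$ and $Uf=f$, then $\langle f,U^ne\rangle=\langle f,e\rangle$ for all $n$. Bessel's inequality forces $\langle f,e\rangle=0$. As $e$ was arbitrary, $f=0$.

\subsection{Part (3)}
Here $|\omega(w)|=2^{-n/2}$ for $w\in W_n^a$, and $|W_n^a|=2^{n-1}$ for $n\geq1$. Since $\lambda>1$, Equation~\eqref{eq:values} gives
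$$|f^a(w^\pm)|\leq\lambda^n2^{-n/2}=2^{-n/r}.$$
Thus $f^a$ is bounded, and for $r<p<\infty$,
$$\sum_{g\in G}|f^a(g)|^p\leq1+\sum_{n\geq1}2^{n(1-p/r)}<\infty.$$

\subsection{Part (4)}
For complex numbers $\xi$ and $\eta$, we have
\begin{equation}
\label{eq:ineq}
\Big|\frac{\xi+\eta}{\sqrt2}\Big|^r+\Big|\frac{\xi-\eta}{\sqrt2}\Big|^r
\leq\big(|\xi|^2+|\eta|^2\big)^{r/2}\leq\lambda^r\big(|\xi|^r+|\eta|^r\big).
\end{equation}
The first inequality follows from the parallelogram law, and the second from convexity, as $\lambda^r=2^{r/2-1}$. Since $r>2$, equality in the first implies $\xi=\pm\eta$.

Suppose that $f\in\ell^r(G)^2$ satisfies $Uf=\lambda f$. For $g\in G$, put $\xi=f^a(a^{-1}g)$ and $\eta=f^b(b^{-1}g)$. Then
\begin{equation}
\label{eq:local}
\lambda f^a(g)=\frac{\xi+\eta}{\sqrt2},\qquad\lambda f^b(g)=\frac{\xi-\eta}{\sqrt2}.
\end{equation}
When we sum~\eqref{eq:ineq} over $g$, both outer terms give $\lambda^r\|f\|_r^r$, which is finite. So equality holds for every $g$, and $\xi=\pm\eta$.

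By~\eqref{eq:local}, at most one of $f^a(g)$ and $f^b(g)$ is therefore non-zero. If one of them has modulus $\rho>0$, then
$$|f^a(a^{-1}g)|=|f^b(b^{-1}g)|=\frac{\lambda\rho}{\sqrt2}=2^{-1/r}\rho.$$
Let $N(\rho)$ be the number of pairs $(x,g)$ with $|f^x(g)|=\rho$. Distinct pairs counted by $N(\rho)$ have distinct $g$, so $N(2^{-1/r}\rho)\geq2N(\rho)$.

If $f\neq0$, choose $\rho>0$ with $N(\rho)\geq1$. Then
$$\|f\|_r^r\geq\sum_{n\geq0}2^n\big(2^{-n/r}\rho\big)^r=\infty,$$
a contradiction. This proves (4), and with it Proposition~\ref{keyprop} and Theorems~\ref{th:main} and~\ref{th:all}.

\section{Proof of Theorems~\ref{th:answer} and~\ref{th:sharp}}
\label{sec:lower}
For finite subsets $S$ and $E$ of $G$, put
$$\partial_S(E)=\sum_{\sigma\in S}|E\setminus\sigma E|.$$
We use the theorem of Kropholler, Linnell and Moody~\cite{KLM} that $\C G$ is a domain when $G$ is torsion-free and elementary amenable.

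\subsection{A lower bound for solutions}

\begin{lemma}
\label{lem:lower}
Suppose that $\C G$ is a domain, and that the support $S$ of $\alpha\in\C G$ contains $1$. Let $\beta$ tend to $0$ at infinity and satisfy $\alpha\beta=0$. Then, for every finite non-empty set $E\subset G$,
$$\partial_S(E)\sum_{n=1}^{|E|}\beta^*(n)^2\geq\beta^*(1)^2\,|E|.$$
\end{lemma}

\begin{proof}
Every right translate of $\beta$ is annihilated by $\alpha$, so we may assume that $|\beta(1)|=\beta^*(1)$. Consider the matrix
$$B=\big(\beta(gh^{-1})\big)_{g,h\in E}.$$
Its column $h$ is the restriction of $\beta h$ to $E$.

Let $E^\circ=\bigcap_{\sigma\in S}\sigma E$. Then $E^\circ\subset E$ and $|E|-|E^\circ|\leq\partial_S(E)$. For each $g\in E^\circ$, every column $\varphi$ of $B$ satisfies
$$\sum_{\sigma\in S}\alpha(\sigma)\varphi(\sigma^{-1}g)=0.$$
The coefficient vector of this equation is $\check\alpha g$, where $\check\alpha=\sum_\sigma\alpha(\sigma)\sigma^{-1}$. These vectors are linearly independent, because $\check\alpha\neq0$ and $\C G$ is a domain. Hence $\operatorname{rank}B\leq\partial_S(E)$.

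The modulus of the trace is at most the sum of the singular values. So the Cauchy--Schwarz inequality gives
$$|E|^2\beta^*(1)^2=|\operatorname{tr}B|^2\leq\operatorname{rank}B\cdot\sum_{g,h\in E}|\beta(gh^{-1})|^2.$$
Each row of $B$ consists of the values of $\beta$ at $|E|$ distinct points. The last sum is therefore at most $|E|\sum_{n\leq|E|}\beta^*(n)^2$, and the lemma follows.
\end{proof}

The condition $1\in S$ is no restriction, since a non-zero $\alpha$ can be multiplied on the left by an element of $G$.

\subsection{Sets with small boundary}

\begin{lemma}
\label{lem:folner}
Let $S$ be a finite subset of $G$. In each of the following cases, there are a constant $C$ and finite sets $E$ of arbitrarily large cardinality satisfying the stated bound.
\begin{enumerate}
\item If $G$ is virtually polycyclic of exponential growth, or $G=\BS(1,m)$ with $m\geq2$, then $\partial_S(E)\leq C|E|/\log|E|$.
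\item If $G$ is finitely generated and virtually nilpotent, with growth degree $d\geq1$, then $\partial_S(E)\leq C|E|^{1-1/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
$$|E\setminus ghE|\leq|E\setminus gE|+|E\setminus hE|\qquad\text{and}\qquad|E\setminus g^{-1}E|=|E\setminus gE|.$$
So it is enough to treat one finite generating set $S$.

For polycyclic groups of exponential growth, (1) is the main theorem of Pittet~\cite{Pittet}. Now suppose that such a group $H$ has finite index in $G$. Let $Y$ be a set of representatives of the left cosets of $H$, and let $E\subset H$. Given $g\in G$, write $g^{-1}y=y'h_y$ for each $y\in Y$, with $y'\in Y$ and $h_y\in H$. Then
$$|YE\setminus gYE|=\sum_{y\in Y}|E\setminus h_y^{-1}E|,$$
so the sets $YE$ satisfy (1) in $G$.

In $\BS(1,m)$, take
$$E=\{t^{-k}u^j:\ 0\leq k<R,\ 0\leq j<Rm^R\},$$
which has $R^2m^R$ elements. Left multiplication by $t$ lowers $k$ by one. Left multiplication by $u$ raises $j$ by $m^k$, because $ut^{-k}=t^{-k}u^{m^k}$. Thus $\partial_{\{t,u\}}(E)\leq2|E|/R$, which gives (1).

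For (2), let $B_R$ be the ball of radius $R$ for a symmetric generating set $S$. By~\cite{Bass}, $|B_R|$ lies between two positive constant multiples of $R^d$. For each $k\geq1$, there is an integer $R$ with $k<R\leq2k$ and $|B_R\setminus B_{R-1}|\leq|B_{2k}|/k$. Since $B_{R-1}\subset\sigma B_R$ for $\sigma\in S$, the set $E=B_R$ satisfies (2).
\end{proof}

\subsection{Theorem~\ref{th:answer}}
If $G$ is not virtually nilpotent, it contains a free pair by Theorem~\ref{th:chou}. It then has $p$-zero divisors for all $p>2$ by Theorem~\ref{th:main}, and none for $p\leq2$ by Theorem~\ref{th:linnell}.

Now let $G$ be virtually nilpotent. The trivial group has no $p$-zero divisor, so we may assume that the growth degree $d$ is at least $1$. Choose a finite $p>2$ with $1-2/p<1/d$. Suppose that $\alpha\beta=0$, with $\alpha\neq0$ and $0\neq\beta\in\ell^p(G)$. H\"older's inequality gives
$$\sum_{n\leq N}\beta^*(n)^2\leq\|\beta\|_p^2\,N^{1-2/p}.$$
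By Lemmas~\ref{lem:lower} and~\ref{lem:folner}(2), the left-hand side is at least a positive constant times $N^{1/d}$ for infinitely many $N$. This is a contradiction.

\subsection{Theorem~\ref{th:sharp}}
The groups in the statement are finitely generated, torsion-free, elementary amenable and not virtually nilpotent. By Theorem~\ref{th:chou} they contain a free pair, and so have exponential growth. Theorem~\ref{th:main} provides a solution with $\beta^*(n)=O(n^{-1/2})$.

Conversely, suppose that $\alpha\beta=0$, where $\alpha\neq0$, $\beta\neq0$ and $\beta$ tends to $0$ at infinity. Lemmas~\ref{lem:lower} and~\ref{lem:folner}(1) give
$$\limsup_{N\to\infty}\frac1{\log N}\sum_{n\leq N}\beta^*(n)^2>0.$$
This is impossible if $\beta^*(n)=o(n^{-1/2})$, and the theorem is proved.

\section{Conclusion}
One element with four terms settles Problem~\ref{problem} for $p>2$ in every group containing a free subsemigroup. Together with Linnell's theorem, this gives the answer for all $p$ in every finitely generated torsion-free elementary amenable group of exponential growth.

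We have not solved Problem~\ref{problem} for all groups. In particular, we do not determine the exact range of $p$ for non-abelian nilpotent groups, even for the discrete Heisenberg group. There the words of a given length represent only polynomially many elements, so their weights interfere, and one would have to estimate the resulting cancellation. The same difficulty arises in groups of intermediate growth. It is natural to ask whether every finitely generated torsion-free group which is not virtually nilpotent has $p$-zero divisors for all $p>2$.

\end{document}
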